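\documentclass{article}

\usepackage[hidelinks]{hyperref}
\usepackage{geometry}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RW}{\mathbf E}
\newcommand{\Gen}{\mathcal L}
\newcommand{\wick}[1]{\mathord{\mathopen: #1 \mathclose:}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

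\title{A short proof of $L^2$ convergence rates\\ for singular stochastic wave dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent
Barashkov, Di Ges\`u, and Laarne proved exponential $L^2$ convergence to equilibrium, with a quantitative rate, for the stochastic damped wave equations of the $\Phi^4_2$ model and of the sine-Gordon model with $\beta^2<2\pi$. We give a short proof of their theorem. In place of tail estimates for the spectra of random Schr\"odinger operators, we bound the Hessian of the lattice energy directly as a quadratic form. For sine-Gordon this takes one integration by parts. For $\Phi^4_2$ it follows from the Feynman--Kac formula and a Gaussian comparison based on Griffiths' inequality. As a by-product, the order-$m$ relaxation rate of the weakly coupled $\Phi^4_2$ dynamics holds uniformly in the volume.
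\end{abstract}

\section{Introduction}

The Gibbs measures of Euclidean field theory,
\begin{equation}
\mu(\diff u)\propto
\exp\left(-\int\Bigl[V(u)+\frac{m^2}{2}u^2+\frac12\abs{\nabla u}^2\Bigr]\diff x\right)\prod_x\diff u(x),
\end{equation}
can be sampled by running a stochastic PDE to equilibrium. Besides the heat equation of Parisi and Wu~\cite{PW}, one may use the damped wave equation~\cite{RSS}
\begin{equation}\label{eq:wave}
\partial_{tt}u+\gamma\partial_tu+(m^2-\Delta)u=-V'(u)+\sqrt{2\gamma}\,\xi,
\end{equation}
driven by a space-time white noise $\xi$. It preserves $\mu\otimes\kappa$, where $\kappa$ is the law of spatial white noise. Only the velocity is damped, so relaxation of the position is a hypocoercive effect~\cite{Villani}.

In finite dimensions, Cao, Lu, and Wang~\cite{CLW} obtained a dimension-free $L^2$ convergence rate from a Poincar\'e inequality and a lower bound on the Hessian of the energy. Fan, Li, and Lu~\cite{FLL} recovered this rate by the modified $L^2$ method of Dolbeault, Mouhot, and Schmeiser~\cite{DMS}. Neither result applies directly to two-dimensional field theories, because Wick ordering sends the infimum of the Hessian to $-\infty$ as the cutoff is removed.

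Barashkov, Di Ges\`u, and Laarne~\cite{BDL} overcame this obstacle by using exponential moments of the lowest eigenvalue of the localized Hessian, which is a random Schr\"odinger operator. Bounding these moments is the bulk of their proof. For $\Phi^4_2$ they use the Bou\'e--Dupuis formula, a weighted Euler--Lagrange equation, and estimates on the ground state. For sine-Gordon they use a forward--backward SDE and paraproducts. Concurrently, Li and Lu~\cite{LL} proved entropy decay for the lattice sine-Gordon dynamics at small coupling by means of the Polchinski flow.

We prove the main theorem of~\cite{BDL} without any of these tools. Hypocoercivity only requires the negative part of the Hessian to be dominated by the Dirichlet form of $\mu$, and in both models this can be checked directly.

\subsection{Setting and main results}

We work on the torus $\Tor_L^2$ of side $L\geq1$, with $m,\lambda>0$ and either
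\begin{itemize}
\item $V(u)=\lambda\wick{u^4}$ (the $\Phi^4_2$ model), or
\item $V(u)=\lambda\wick{\cos(\beta u)}$ with $\beta>0$ fixed (the sine-Gordon model).
\end{itemize}
Wick ordering refers to the covariance $(m^2-\Delta)^{-1}$. Stationary solutions of~\eqref{eq:wave} were constructed in~\cite{GKOT} for $\Phi^4_2$ and in~\cite{ORSW} for $\beta^2<2\pi$; we recall their definition in Appendix~\ref{sec:limit}. Let $P_t$ be their Markov semigroup on $L^2(\mu\otimes\kappa)$.

Let $\Lambda=\Tor_L^2\cap\delta\Z^2$, where $L/\delta$ is an even integer. We write $\int_\Lambda=\delta^2\sum_{x\in\Lambda}$ and make $\R^\Lambda$ a Euclidean space with inner product $(f,g)=\int_\Lambda fg$ and norm $\abs f$. Gradients $\nabla$ and Hessians of functions on $\R^\Lambda$ refer to this inner product. With $\Delta_\delta$ the lattice Laplacian and $c_\delta$ the diagonal value of the kernel of $(m^2-\Delta_\delta)^{-1}$, set
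\[
V_\delta(u)=\lambda(u^4-6c_\delta u^2+3c_\delta^2)
\qquad\text{or}\qquad
V_\delta(u)=\lambda e^{\beta^2c_\delta/2}\cos(\beta u).
\]
The lattice measure is $\mu_\delta\propto e^{-U}\diff u$, where
\[
U(u)=\frac12\bigl(u,(m^2-\Delta_\delta)u\bigr)+\int_\Lambda V_\delta(u),
\qquad
\Hess U(u)=m^2-\Delta_\delta+V_\delta''(u).
\]
Expectation under $\mu_\delta$ is denoted by $\E$. The log-Sobolev and Poincar\'e inequalities read
\begin{align}
\Ent_{\mu_\delta}(f^2)&\leq\frac2\sigma\,\E\abs{\nabla f}^2,\label{eq:lsi}\\
\Var_{\mu_\delta}(f)&\leq\frac1{\sigma_p}\,\E\abs{\nabla f}^2\label{eq:pi}
\end{align}
for $f\in C_b^\infty(\R^\Lambda)$. These are the inequalities of~\cite{BDL}, with the powers of $\delta$ absorbed into the gradient. For both models they hold with constants independent of $\delta$~\cite{BB,BD}.

\begin{theorem}[Convergence to equilibrium]\label{thm:main}
Consider the $\Phi^4_2$ model or the sine-Gordon model with $\beta^2<2\pi$. Suppose that \eqref{eq:lsi} and~\eqref{eq:pi} hold uniformly in $\delta$, with $\sigma_p\geq\sigma>0$. There is a finite $R=R(m,\lambda,\sigma)$, not otherwise depending on $L$, such that for all $\gamma>0$, $t\geq0$, and $f\in L^2(\mu\otimes\kappa)$,
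\begin{equation}\label{eq:main}
\left\|P_tf-\int f\diff(\mu\otimes\kappa)\right\|_{L^2(\mu\otimes\kappa)}
\leq2\exp\left(-\frac{\sigma_p\gamma t}{9(\sqrt{\sigma_p}+R+\gamma)^2}\right)\norm f_{L^2(\mu\otimes\kappa)}.
\end{equation}
For the $\Phi^4_2$ model one can take $R\leq C(c_0)\,m$ whenever
\begin{equation}\label{eq:weak}
\text{\eqref{eq:lsi} holds with the constant }c_0m^2>0
\qquad\text{and}\qquad
\lambda\leq m^2\min(1,m^2L^2).
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{BDL}. The second assertion there is that $R\leq C_{L,\varepsilon}m$ if $m\leq1$ and $\lambda\leq\lambda_0(m)\wedge m^{4+\varepsilon}$. Here $\lambda_0(m)$ is a threshold, taken from~\cite{BD}, below which \eqref{eq:lsi} holds with $\sigma=c_0m^2$ for a universal $c_0$. Since $m\leq1\leq L$, these conditions imply~\eqref{eq:weak}. Our constant depends on neither $L$ nor $\varepsilon$. Taking $\sigma_p=c_0m^2$ and $\gamma=m$ therefore gives a rate of order $m$ uniformly in the volume, whereas \cite{BDL} obtains it at fixed volume.
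\end{remark}

We first treat the lattice dynamics
\begin{equation}\label{eq:langevin}
\diff u=v\diff t,\qquad
\diff v=-\nabla U(u)\diff t-\gamma v\diff t+\sqrt{2\gamma}\diff B,
\end{equation}
where $B$ is a standard Brownian motion in the Euclidean space $\R^\Lambda$. Its semigroup $P_t^\delta$ preserves $\mu_\delta\otimes\kappa_\delta$, with $\kappa_\delta$ the standard Gaussian measure of that space. Our only condition on the Hessian is the following.

\begin{assumption}[Form bound]\label{ass:form}
Every vector field $h=(h_x)_{x\in\Lambda}\in C_c^\infty(\R^\Lambda;\R^\Lambda)$ satisfies
\[
\E\,(h,\Hess U\,h)\geq-\frac12\,\E\abs{\nabla h}^2-R^2\,\E\abs h^2,
\]
where $\abs{\nabla h}^2=\int_\Lambda\abs{\nabla h_x}^2\diff x$ is the squared Hilbert--Schmidt norm.
\end{assumption}

\begin{theorem}[Lattice decay]\label{thm:decay}
Under \eqref{eq:pi} and Assumption~\ref{ass:form}, the estimate \eqref{eq:main} holds for $P_t^\delta$ on $L^2(\mu_\delta\otimes\kappa_\delta)$.
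\end{theorem}

\begin{theorem}[Form bounds]\label{thm:form}
Assumption~\ref{ass:form} holds, uniformly in $\delta$ and $L\geq1$,
\begin{enumerate}
\item[(i)] for the $\Phi^4_2$ model under~\eqref{eq:lsi}, with $R=R(m,\lambda,\sigma)$, and with $R\leq C(c_0)\,m$ under~\eqref{eq:weak};
\item[(ii)] for the sine-Gordon model with $\beta^2<4\pi$, with $R=R(m,\lambda,\beta)$.
\end{enumerate}
\end{theorem}

These two theorems are proved in Sections~\ref{sec:rate} and~\ref{sec:models}. It remains to let $\delta\to0$. For this step \cite{BDL} quotes a convergence theorem from a companion paper. The following weaker statement is enough, and we prove it in Appendix~\ref{sec:limit} so as to rely on published results only.

\begin{theorem}[Continuum limit]\label{thm:limit}
For the models of Theorem~\ref{thm:main}, let $Z_\delta=(u_\delta,v_\delta)$ and $Z=(u,\partial_tu)$ be the stationary solutions of \eqref{eq:langevin} and~\eqref{eq:wave}. For every $t\geq0$, any finite family of Fourier coefficients of $(Z_\delta(0),Z_\delta(t))$ converges in law to the corresponding family for $(Z(0),Z(t))$ as $\delta\to0$.
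\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ be the rate in~\eqref{eq:main}, and let $f,g$ be bounded continuous functions of finitely many Fourier coefficients. Theorems~\ref{thm:decay} and~\ref{thm:form} give
\[
\Cov\bigl(f(Z_\delta(t)),g(Z_\delta(0))\bigr)
\leq2e^{-\alpha t}\norm f_{L^2(\mu_\delta\otimes\kappa_\delta)}\norm g_{L^2(\mu_\delta\otimes\kappa_\delta)}.
\]
Both sides converge by Theorem~\ref{thm:limit}. Since such functions are dense in $L^2(\mu\otimes\kappa)$, this proves~\eqref{eq:main}.
\end{proof}

\subsection{Discussion}

Section~\ref{sec:rate} is the argument of~\cite{FLL} with zero shift, run under Assumption~\ref{ass:form} in place of a pointwise Hessian bound. The idea of absorbing the Hessian into the Dirichlet form, with the help of the log-Sobolev inequality, is taken from~\cite{BDL}. Two-sided form bounds on the Hessian already appear in~\cite{Villani}.

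Our contribution is the proof of Theorem~\ref{thm:form}. For $\Phi^4_2$, hypercontractivity and Segal's lemma~\cite{Segal} reduce the form bound to an average over random walk paths, so no spatial localization is needed. Occupation times are nonnegative, so only the lower tail of $\wick{u^2}$ matters, and we control it by a comparison in the spirit of the skeleton inequalities of~\cite{BFS}. A Feynman--Kac representation is used for a related purpose, for the linearized parabolic flow, in~\cite{DG}. For sine-Gordon we use a stationary form of the ``It\^o trick'' of~\cite{GJara}. The smoothed cosine that appears there is the first-order term of the Polchinski flow in~\cite{BB}.

We do not reprove the eigenvalue tail estimates of~\cite{BDL} or its lattice results for $\Phi^4_3$. Neither is part of the main theorem.

\section{A general estimate on the convergence rate}\label{sec:rate}

In this section we prove Theorem~\ref{thm:decay}. We write $\ip\cdot\cdot$ and $\norm\cdot$ for the inner product and norm of $L^2(\mu_\delta\otimes\kappa_\delta)$, and a dot for the inner product of $\R^\Lambda$. Let $\bar f=\int f\diff\kappa_\delta$ and $f^\perp=f-\bar f$. The overdamped operator and the generator of~\eqref{eq:langevin} are
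\[
H=\nabla^*\nabla=-\operatorname{tr}\nabla^2+\nabla U\cdot\nabla,
\qquad
\Gen=v\cdot\nabla_u-\nabla U\cdot\nabla_v-\gamma\nabla_v^*\nabla_v.
\]
Since $U$ is smooth, $C_c^\infty$ is a core for the self-adjoint operator $H$ on $L^2(\mu_\delta)$ \cite[Section~3.2]{BGL} and for $\Gen$ \cite[Proposition~5.5]{HN}.

\begin{lemma}\label{lem:three}
For $f\in D(\Gen)$ and $g\in D(H)$,
\begin{align}
\ip{\Gen f}{f}&\leq-\gamma\norm{f^\perp}^2,\label{eq:a}\\
\ip{\Gen f}{g}&\leq\norm{f^\perp}\norm{\nabla g},\label{eq:b}\\
\ip{\Gen f}{v\cdot\nabla g}&\geq\ip{\bar f}{Hg}-\norm{f^\perp}\bigl(2\norm{Hg}+(2R+\gamma)\norm{\nabla g}\bigr).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
We may assume $f,g\in C_c^\infty$. Then $\ip{\Gen f}f=-\gamma\norm{\nabla_vf}^2$, and \eqref{eq:a} is the Gaussian Poincar\'e inequality. The formal adjoint $\Gen^*$ is obtained by changing the sign of the transport part, so
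\[
\Gen^*g=-v\cdot\nabla g,\qquad
\Gen^*(v\cdot\nabla g)=Hg-\nabla^2g:(v\otimes v-\mathrm{Id})-\gamma\,v\cdot\nabla g.
\]
All terms except $Hg$ have zero $\kappa_\delta$-average. Moreover $\norm{v\cdot\nabla g}=\norm{\nabla g}$, which gives~\eqref{eq:b}, and $\norm{\nabla^2g:(v\otimes v-\mathrm{Id})}^2=2\norm{\nabla^2g}^2$. Bochner's identity and Assumption~\ref{ass:form} with $h=\nabla g$ yield
\[
\norm{Hg}^2=\norm{\nabla^2g}^2+\E\,(\nabla g,\Hess U\,\nabla g)\geq\tfrac12\norm{\nabla^2g}^2-R^2\norm{\nabla g}^2.
\]
Hence $\sqrt2\norm{\nabla^2g}\leq2\norm{Hg}+2R\norm{\nabla g}$, which gives~\eqref{eq:c}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
It suffices to treat $f=P_t^\delta f_0$ with $f_0\in D(\Gen)$ of mean zero. By~\eqref{eq:pi}, the function $g=H^{-1}\bar f$ of mean zero is well defined, and $\norm{\nabla g}\leq\norm{\bar f}/\sqrt{\sigma_p}$. Its time derivative $\dot g$ satisfies $\norm{\nabla\dot g}^2=\ip{\Gen f}{\dot g}$, so $\norm{\nabla\dot g}\leq\norm{f^\perp}$ by~\eqref{eq:b}. Set
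\[
\Phi=\ip f{v\cdot\nabla g},\qquad
K=\frac{2(\sqrt{\sigma_p}+R+\gamma)}{\sqrt{\sigma_p}}\geq2,\qquad
\eta=\frac{2\gamma}{K^2}\leq\frac{\sqrt{\sigma_p}}8.
\]
By \eqref{eq:c} and Young's inequality,
\[
\dot\Phi=\ip{\Gen f}{v\cdot\nabla g}+\ip{f^\perp}{v\cdot\nabla\dot g}
\geq\norm{\bar f}^2-K\norm{\bar f}\norm{f^\perp}-\norm{f^\perp}^2
\geq\tfrac12\norm f^2-K^2\norm{f^\perp}^2.
\]
Together with~\eqref{eq:a}, this shows that $\mathcal E=\norm f^2-\eta\Phi$ satisfies $\dot{\mathcal E}\leq-\frac\eta2\norm f^2$. Also $\eta\abs\Phi\leq\frac18\norm{f^\perp}\norm{\bar f}\leq\frac1{16}\norm f^2$. Therefore $\norm f^2\leq\frac{17}{15}e^{-8\eta t/17}\norm{f_0}^2$, which implies~\eqref{eq:main}.
\end{proof}

\section{The two-dimensional models}\label{sec:models}

We now prove Theorem~\ref{thm:form}, after collecting a few lattice sums.

\subsection{Lattice kernels}

Let $\hat\Lambda=\frac{2\pi}L\Z^2\cap[-\frac\pi\delta,\frac\pi\delta)^2$. The functions $e_k(x)=L^{-1}(\cos k\cdot x+\sin k\cdot x)$, $k\in\hat\Lambda$, form an orthonormal basis of $\R^\Lambda$. They are eigenfunctions of $-\Delta_\delta$ with eigenvalues $\omega_k=4\delta^{-2}\sum_i\sin^2(\delta k_i/2)$, and
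\begin{equation}\label{eq:symbol}
\tfrac4{\pi^2}\abs k^2\leq\omega_k\leq\abs k^2,\qquad\abs k^2-\omega_k\leq\delta^2\abs k^4.
\end{equation}
Comparison with a Gaussian integral gives
\begin{equation}\label{eq:gauss sum}
L^{-2}\sum_ke^{-s\abs k^2}\leq\bigl(L^{-1}+(4\pi s)^{-1/2}\bigr)^2.
\end{equation}
Hence the convolution kernel $q_t$ of $e^{t\Delta_\delta}$ satisfies
\begin{equation}\label{eq:heat}
\int_\Lambda q_t=1,\qquad0\leq q_t\leq q_t(0)\leq2L^{-2}+t^{-1}.
\end{equation}
Let $G_a=\int_0^\infty e^{-at}q_t\diff t$ be the kernel of $(a-\Delta_\delta)^{-1}$, so that $c_\delta=G_{m^2}(0)$. Integrating~\eqref{eq:heat} and using $\norm{q_t}_{L^3(\Lambda)}\leq q_t(0)^{2/3}$, we get, for $0<a\leq a'$,
\begin{equation}\label{eq:green}
G_a(0)-G_{a'}(0)\leq\frac2{aL^2}+\log\frac{a'}a,
\qquad
\int_\Lambda G_a^3\leq\frac Ca\Bigl(1+\frac1{a^2L^4}\Bigr).
\end{equation}

\subsection{The \texorpdfstring{$\Phi^4_2$}{Phi42} model}

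Here $V_\delta''(u)=12\lambda\wick{u^2}$, with $\wick{u^2}=u^2-c_\delta$. Let $X$ be the random walk on $\Lambda$ with generator $\Delta_\delta$, and let $\RW_x$ be its expectation when started at $x$.

\begin{lemma}[Random walk criterion]\label{lem:fk}
Assume~\eqref{eq:lsi} and let $T=2/\sigma$. Then Assumption~\ref{ass:form} holds provided that, for all $x\in\Lambda$,
\begin{equation}\label{eq:annealed}
\RW_x\E\exp\left(-4\int_0^TV_\delta''(u(X_s))\diff s\right)\leq e^{4TR^2}.
\end{equation}
\end{lemma}

\begin{proof}
On $L^2(\mu_\delta;\R^\Lambda)$ consider $A=\frac12H$, acting on each component, and $B=-\Delta_\delta+V_\delta''(u)$. Both are self-adjoint and, for fixed $\delta$, bounded below. Since $\Hess U=B+m^2$, it is enough to show that $\ip h{(A+B)h}\geq-R^2\norm h^2$ for $h\in C_c^\infty$.

By Gross's theorem \cite{Gross}, \cite[Theorem~5.2.3]{BGL}, the inequality \eqref{eq:lsi} makes $e^{-sH}$ a contraction from $L^2(\mu_\delta)$ to $L^p(\mu_\delta)$ for $p\leq1+e^{2\sigma s}$. So for any $h\in L^2(\mu_\delta;\R^\Lambda)$, the field $f=e^{-TA}h$ satisfies $\norm{f_x}_{L^4(\mu_\delta)}\leq\norm{h_x}_{L^2(\mu_\delta)}$. The Feynman--Kac formula and the Cauchy--Schwarz inequality give
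\[
\abs{(e^{-TB}f)_x}^2\leq\RW_x\Bigl[e^{-2\int_0^TV_\delta''(u(X_s))\diff s}\Bigr]\;\RW_x\bigl[\abs{f_{X_T}}^2\bigr].
\]
In $L^2(\mu_\delta)$, the first factor has norm at most $e^{2TR^2}$ by~\eqref{eq:annealed}, and the second has norm at most $\RW_x\norm{h_{X_T}}_{L^2(\mu_\delta)}^2$. Integrate over $u$ and $x$. As the walk preserves the counting measure, we obtain $\norm{e^{-TB}e^{-TA}}\leq e^{TR^2}$.

We conclude as in Segal's lemma. The function $z\mapsto\ip h{e^{-zB}e^{-zA}h}$ is bounded and continuous on the strip $0\leq\operatorname{Re}z\leq T$ and analytic inside. Its modulus is at most $\norm h^2$ on the left edge and $e^{TR^2}\norm h^2$ on the right edge. By the three lines theorem, $\ip{e^{-sB}h}{e^{-sA}h}\leq e^{sR^2}\norm h^2$ for $0\leq s\leq T$. For $h\in C_c^\infty$ we may differentiate at $s=0$, where equality holds, and this gives the claim.
\end{proof}

To check~\eqref{eq:annealed} we use two classical facts about nearest-neighbour ferromagnets.
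\begin{itemize}
\item \emph{Griffiths' second inequality} \cite[Section~4.1]{GJ}: if the single-site weights are even, possibly depending on the site, then $\Cov(u(x)^2,u(y)^2)\geq0$.
\item \emph{The infrared bound} \cite{FSS}: on a torus with an even number of sites per side and identical single-site weights, $\E\,(u,e_k)^2\leq1/\omega_k$ for $k\neq0$.
\end{itemize}

\begin{lemma}[Gaussian comparison]\label{lem:comparison}
Let $a>0$ satisfy $a\geq m^2+12\lambda\,\E\,\wick{u(0)^2}$. Then for every $g\colon\Lambda\to[0,\infty)$,
\[
\log\E\exp\Bigl(-\int_\Lambda g\,\wick{u^2}\Bigr)\leq\bigl(c_\delta-G_a(0)\bigr)\int_\Lambda g+(g,G_a^2*g).
\]
\end{lemma}

\begin{proof}
For $s\geq0$ let $U_s=U+s\int_\Lambda gu^2$, and let $\E_s$ be the expectation under the probability measure proportional to $e^{-U_s}$. By Griffiths' inequality, $\E_s u(y)^2$ is nonincreasing in $s$. Since $\mu_\delta$ is translation invariant, it follows that
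\[
\E_s\Hess U_s\leq a-\Delta_\delta+2sg.
\]
Fix $x$ and put $\phi=G_a(x-\cdot)$ and $D=(\phi,\nabla U_s)$. Integration by parts gives $\E_s[u(x)D]=\phi(x)$ and $\E_sD^2=\E_s(\phi,\Hess U_s\,\phi)$. Also $\phi(x)=(\phi,(a-\Delta_\delta)\phi)=G_a(0)$. As in the Cram\'er--Rao inequality,
\[
0\leq\E_s(u(x)-D)^2\leq\E_su(x)^2-G_a(0)+2s\,(G_a^2*g)(x).
\]
Insert this lower bound for $\E_su(x)^2$ into the identity
\[
\log\E\exp\Bigl(-\int_\Lambda g\,\wick{u^2}\Bigr)=\int_0^1\int_\Lambda g(x)\bigl(c_\delta-\E_su(x)^2\bigr)\diff x\diff s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mean}
If \eqref{eq:lsi} holds with $\sigma\leq m^2$, then
$\displaystyle\E\,\wick{u(0)^2}\leq2+\frac6{\sigma L^2}+\log\frac{m^2}\sigma$.
\end{lemma}

\begin{proof}
The field is centred, and \eqref{eq:lsi} implies \eqref{eq:pi} with constant $\sigma$. Together with the infrared bound this gives
\[
\E\,(u,e_k)^2\leq\min\Bigl(\frac1\sigma,\frac1{\omega_k}\Bigr)\leq\frac1{\sigma+\omega_k}+\frac{2\sigma}{(\sigma+\omega_k)^2}.
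\]
Summing over $k$, we get $\E\,u(0)^2\leq G_\sigma(0)+2\sigma\int_0^\infty te^{-\sigma t}q_t(0)\diff t$. Now apply \eqref{eq:heat} and~\eqref{eq:green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}(i)]
Decreasing $\sigma$, we may assume $\sigma\leq m^2$. Let $T=2/\sigma$ and $b=2T(48\lambda)^2$, and choose $a\geq m^2$ such that
\begin{equation}\label{eq:choice}
a\geq m^2+12\lambda\,\E\,\wick{u(0)^2},\qquad b\int_\Lambda G_a^3\leq\frac12.
\end{equation}
Put $d=c_\delta-G_a(0)$ and $Y=bG_a^2$. For a fixed path $X$, apply Lemma~\ref{lem:comparison} to the occupation density $g(y)=48\lambda\delta^{-2}\int_0^T\mathbf 1_{X_s=y}\diff s$. Then use Jensen's inequality in $r$ and the stationarity of the increments of $X$. This bounds the left-hand side of~\eqref{eq:annealed} by
\[
e^{48\lambda Td}\,\RW_x\exp\left(\frac1T\int_0^T\!\!\int_r^TY(X_s-X_r)\diff s\diff r\right)
\leq e^{48\lambda Td}\,\RW_0\exp\left(\int_0^TY(X_s)\diff s\right).
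\]

The last expectation equals $(e^{T(\Delta_\delta+Y)}1)(0)$, and we estimate it by Khasminskii's argument~\cite{Kh}. By H\"older's inequality and~\eqref{eq:choice}, the function $\varphi=1+2G_a*Y$ takes values in $[1,2]$. Hence
\[
(\Delta_\delta+Y)\varphi=2aG_a*Y-(2-\varphi)Y\leq a\varphi,
\]
and so $e^{T(\Delta_\delta+Y)}1\leq e^{aT}\varphi\leq2e^{aT}$. Thus \eqref{eq:annealed} holds with
\[
R^2=12\lambda\Bigl(\frac2{m^2L^2}+\log\frac a{m^2}\Bigr)+a+\sigma,
\]
where we bounded $d$ by~\eqref{eq:green}.

By Lemma~\ref{lem:mean} and~\eqref{eq:green}, we can satisfy \eqref{eq:choice} for all $L\geq1$ and all $\delta$ with one value $a=a(m,\lambda,\sigma)$. This proves the first claim. Under~\eqref{eq:weak}, take $\sigma=\min(c_0,1)m^2$ and note that $\lambda(1+m^{-2}L^{-2})\leq2m^2$. The same two estimates now give, for $a\geq m^2$,
\[
\lambda\,\E\,\wick{u(0)^2}\leq C(c_0)\,m^2,\qquad b\int_\Lambda G_a^3\leq C(c_0)\,\frac{m^2}a.
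\]
So $a$ can be taken to be a multiple of $m^2$ depending only on $c_0$, and then $R^2\lesssim_{c_0}m^2$.
\end{proof}

\subsection{The sine-Gordon model}

In this case the form bound holds at each site separately, and no functional inequality is needed. For $F\in C_b^\infty(\R^\Lambda)$ write $\norm F_*=\E\abs F+\E\abs{\nabla F}$. For $\alpha\in\R$ write $\wick{\cos(\beta u+\alpha)}=e^{\beta^2c_\delta/2}\cos(\beta u+\alpha)$.

\begin{lemma}\label{lem:sg}
Let $\beta^2<4\pi$, and let $N$ be the least constant such that
\[
\bigl|\E\bigl[\wick{\cos(\beta u(x)+\alpha)}\,F\bigr]\bigr|\leq N\norm F_*
\]
for all $x$, $\alpha$, and $F$. Then $N$ is bounded uniformly in $\delta$, in $L\geq1$, and in $\lambda$ in bounded sets.
\end{lemma}

\begin{proof}
Clearly $N<\infty$ for each $\delta$. Let $p_t=e^{-m^2t}q_t$ and
\[
c(t)=L^{-2}\sum_{k\in\hat\Lambda}\frac{e^{-2t(m^2+\omega_k)}}{m^2+\omega_k},\qquad
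\theta_t=e^{\beta^2c(t)/2},\qquad
\Theta_t^\alpha=\theta_t\cos\bigl(\beta(p_t*u)(x)+\alpha\bigr).
\]
Then $\Theta_0^\alpha=\wick{\cos(\beta u(x)+\alpha)}$ and $\nabla\Theta_t^\alpha=\beta p_t(x-\cdot)\,\Theta_t^{\alpha+\pi/2}$. Since $c'(t)=-2\abs{p_t}^2$, the function $\Theta_t^\alpha$ solves the Ornstein--Uhlenbeck equation of the free field:
\[
-\partial_t\Theta_t^\alpha
=-\operatorname{tr}\nabla^2\Theta_t^\alpha+\bigl((m^2-\Delta_\delta)u,\nabla\Theta_t^\alpha\bigr)
=H\Theta_t^\alpha-\bigl(V_\delta'(u),\nabla\Theta_t^\alpha\bigr).
\]
Multiply by $F$, integrate over $t\in[0,T]$, and integrate by parts under $\mu_\delta$:
\[
\E[\Theta_0^\alpha F]=\E[\Theta_T^\alpha F]
+\int_0^T\left(\E\,(\nabla\Theta_t^\alpha,\nabla F)
-\beta\int_\Lambda p_t(x-y)\,\E\bigl[V_\delta'(u(y))\,\Theta_t^{\alpha+\pi/2}F\bigr]\diff y\right)\diff t.
\]
Now $V_\delta'(u)=\lambda\beta\wick{\cos(\beta u+\pi/2)}$, so the last expectation is again controlled by $N$. Its test function satisfies $\norm{\Theta_t^{\alpha+\pi/2}F}_*\leq\theta_t(1+\beta\abs{p_t})\norm F_*$. As $\int_\Lambda p_t\leq1$, we obtain
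\begin{equation}\label{eq:closure}
N\leq\theta_T+J_T+\lambda\beta^2J_TN,\qquad J_T=\int_0^T\theta_t(1+\beta\abs{p_t})\diff t.
\end{equation}

It remains to make $J_T$ small. Let $t\leq1$. By~\eqref{eq:heat}, $\abs{p_t}^2\leq q_{2t}(0)\leq3/t$. By~\eqref{eq:symbol}, $(m^2+\omega_k)^{-1}\leq(m^2+\abs k^2)^{-1}+C\delta^2$ and $2\omega_k\geq\abs k^2/2$. Since $\hat\Lambda$ has $L^2/\delta^2$ points, \eqref{eq:gauss sum} gives
\[
c(t)\leq C+\int_{t/2}^\infty e^{-m^2s}\bigl(1+(4\pi s)^{-1/2}\bigr)^2\diff s\leq\frac1{4\pi}\log\frac1t+C(m).
\]
Thus $\theta_t\leq C(m,\beta)\,t^{-\beta^2/8\pi}$ and $J_T\leq C(m,\beta)\,T^{1/2-\beta^2/8\pi}$ for $T\leq1$. The last exponent is positive because $\beta^2<4\pi$. Choosing $T=T(m,\lambda,\beta)$ with $\lambda\beta^2J_T\leq\frac12$ in~\eqref{eq:closure} gives $N\leq2(\theta_T+J_T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}(ii)]
Let $M=\lambda\beta^2N$. Since $V_\delta''(u)=-\lambda\beta^2\wick{\cos(\beta u)}$, Lemma~\ref{lem:sg} with $F=h_x^2$ gives
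\[
\bigl|\E[V_\delta''(u(x))h_x^2]\bigr|
\leq M\,\E\bigl[h_x^2+2\abs{h_x}\abs{\nabla h_x}\bigr]
\leq\tfrac12\,\E\abs{\nabla h_x}^2+(M+2M^2)\,\E h_x^2.
\]
Integrating over $x$ and using $m^2-\Delta_\delta\geq0$, we get Assumption~\ref{ass:form} with $R^2=M+2M^2$.
\end{proof}

\appendix
\section{The continuum limit}\label{sec:limit}

We prove Theorem~\ref{thm:limit} by compactness and uniqueness. All parameters except $\delta$ are fixed, as is a time horizon $T$. Let $s>0$ be small for $\Phi^4_2$, and let $\beta^2/4\pi<s<1/2$ for sine-Gordon. The functions $e_k$, $k\in\frac{2\pi}L\Z^2$, are also an orthonormal basis of $L^2(\Tor_L^2)$. We identify a lattice function with the trigonometric polynomial that has the same coefficients $(\cdot,e_k)$, $k\in\hat\Lambda$.

Under a measure $\Prob$, let $\Xi=(\zeta_k,\zeta_k',B_k)_k$ consist of independent standard Gaussians $\zeta_k,\zeta_k'$ and Brownian motions $B_k$. Let $\Psi$ solve \eqref{eq:wave} with $V=0$, noise $\sum\dot B_ke_k$, initial velocity $\sum\zeta_k'e_k$, and initial position $W=\sum(m^2+\abs k^2)^{-1/2}\zeta_ke_k$. Define $W_\delta$ and $\Psi_\delta$ in the same way, keeping only $k\in\hat\Lambda$ and replacing $\abs k^2$ by $\omega_k$. Let $\Pi_n$ project onto $\abs k\leq n$, and let $V_n$ be the potential Wick ordered with the variance of $\Pi_nW$.

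We use the following standard description of the continuum objects. The Wick powers and the Wick exponential $\wick{e^{i\beta\Pi_n\Psi}}$ of $\Pi_n\Psi$ converge in $L^2(\Prob\otimes\diff t;H^{-s})$, and likewise for $\Pi_nW$. The measure $\mu$ is the law of $W$ under $\Q=\rho\,\Prob$, where $\rho\propto\exp(-\int V(W))$. Under $\Q$, the stationary solution of~\eqref{eq:wave} is $\Psi+w$, where $w$ is the almost surely unique solution in $C([0,T];H^{1-s})\cap C^1([0,T];H^{-s})$ of
\begin{equation}\label{eq:remainder}
w(t)=-\int_0^tS(t-r)\,\mathcal N(w)(r)\diff r.
\end{equation}
Here $S$ is the damped wave propagator, and
\[
\mathcal N(w)=4\lambda\sum_{j=0}^3\binom3j\wick{\Psi^j}\,w^{3-j}
\qquad\text{or}\qquad
\mathcal N(w)=-\lambda\beta\operatorname{Im}\bigl(\wick{e^{i\beta\Psi}}\,e^{i\beta w}\bigr).
\]
See \cite[Theorem~1.7 and Section~4]{GKOT} and \cite[Theorem~1.2 and Proposition~3.1]{ORSW}. The normalization of $m,\gamma,L$ in those papers plays no role.

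\begin{lemma}\label{lem:static}
The norms $\norm{V_\delta'(W_\delta)}_{H^{-s}}$ are bounded in $L^2(\Prob)$. As $\delta\to0$, we have in $L^2(\Prob)$
\[
(V_\delta'(W_\delta),e_k)\to(V'(W),e_k)\quad\text{for every }k,
\qquad
\rho_\delta\to\rho,
\]
where $\rho_\delta\propto\exp(-\int_\Lambda V_\delta(W_\delta))$ is normalized to have mean one.
\end{lemma}

\begin{proof}
Write $G^\delta=G_{m^2}$. By standard heat kernel estimates (see e.g.\ \cite[Appendix~A]{BB}), $G^\delta$ converges to the continuum Green's function away from $0$, and $0\leq G^\delta(x)\leq C-\frac1{2\pi}\log(\abs x\vee\delta)$. For $F\in\{V,V'\}$, the two-point function of $F_\delta(W_\delta)$ is $\Gamma(G^\delta(x-y))$, where $\Gamma(z)$ is a multiple of $z^4$, $z^3$, $\cosh(\beta^2z)$, or $\sinh(\beta^2z)$. So $\Gamma(G^\delta)$ is bounded in $L^p(\Lambda)$ for some $p>1/s$. Writing $(1-\Delta_\delta)^{-s}$ as an integral of heat kernels and using~\eqref{eq:heat}, we get
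\[
\E_\Prob\norm{V_\delta'(W_\delta)}_{H^{-s}}^2
\lesssim\int_0^\infty t^{s-1}e^{-t}\bigl(q_t,\Gamma(G^\delta)\bigr)\diff t
\lesssim\int_0^\infty t^{s-1}e^{-t}q_t(0)^{1/p}\diff t\lesssim1.
\]

By dominated convergence, the second moment of $(F_\delta(W_\delta),e_k)$ tends to that of $(F(W),e_k)$. Its conditional expectation given $(\zeta_j)_{\abs j\leq n}$ is a Riemann sum of $e_k$ times the Wick-ordered $F$ of $\Pi_nW_\delta$, and converges in $L^2(\Prob)$ to the conditional expectation of $(F(W),e_k)$. So we have weak convergence and convergence of norms, hence convergence in $L^2(\Prob)$.

Taking $F=V$ and $k=0$, we see that $\rho_\delta\to\rho$ follows once $\exp(-\int_\Lambda V_\delta(W_\delta))$ is bounded in $L^4(\Prob)$. For $\Phi^4_2$ this is the lattice version of Nelson's bound~\cite{GRS1,GRS2}. For sine-Gordon it follows from Lemma~\ref{lem:sg} with the test function $1$, which bounds the $\lambda$-derivative of $\log\E_\Prob\exp(-\int_\Lambda V_\delta(W_\delta))$ by $NL^2$.
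\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $u_\delta$ solve \eqref{eq:langevin} with the same data and noise as $\Psi_\delta$. It is stationary under $\Q_\delta=\rho_\delta\Prob$. Put $b_\delta=V_\delta'(u_\delta)$. Stationarity, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:static} give
\begin{gather}
\sup_\delta\E_{\Q_\delta}\int_0^T\norm{b_\delta}_{H^{-s}}\diff t<\infty,\label{eq:drift bound}\\
\lim_{n\to\infty}\limsup_{\delta\to0}\E_{\Q_\delta}\int_0^T\bigl|\bigl(b_\delta-V_n'(\Pi_nu_\delta),e_k\bigr)\bigr|\diff t=0
\quad\text{for every }k.\label{eq:drift approx}
\end{gather}
The remainder $w_\delta=u_\delta-\Psi_\delta$ satisfies
\begin{equation}\label{eq:lattice remainder}
w_\delta(t)=-\int_0^tS_\delta(t-r)\,b_\delta(r)\diff r.
\end{equation}
The multiplier of $S_\delta$ solves $y''+\gamma y'+(m^2+\omega_k)y=0$ with $y(0)=0$ and $y'(0)=1$, so $y'^2+(m^2+\omega_k)y^2\leq1$. By~\eqref{eq:drift bound}, the expectation of $\sup_t(\norm{w_\delta}_{H^{1-s}}+\norm{\partial_tw_\delta}_{H^{-s}})$ is therefore bounded. Hence the laws of $(\Xi,w_\delta)$ under $\Q_\delta$ are tight for the topology of uniform convergence of each coefficient.

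Take a convergent subsequence. By Skorokhod's theorem we may assume that it converges almost surely to some $(\Xi,w)$. The limit $\Xi$ has law $\Q$, and $w\in L^\infty([0,T];H^{1-s})$ by Fatou's lemma. Each coefficient of $(\Psi_\delta,\partial_t\Psi_\delta)$ solves a linear ODE and so converges uniformly. Consequently, for fixed $n$ and $k$,
\[
\bigl(V_n'(\Pi_nu_\delta),e_k\bigr)\to\bigl(V_n'(\Pi_n\Psi+\Pi_nw),e_k\bigr)\quad\text{uniformly on }[0,T].
\]

The function $V_n'(\Pi_n\Psi+\Pi_nw)$ is given by the formula for $\mathcal N(w)$, with $\Psi$ and $w$ truncated. As $n\to\infty$, its Wick factors converge in $L^2([0,T];H^{-s})$ in probability, because $\Q\ll\Prob$. The other factors, $(\Pi_nw)^j$ with $j\leq3$ or $e^{i\beta\Pi_nw}$, converge in $H^s$ for each $t$, boundedly in $t$. For the powers this is the Sobolev product estimate $(H^{1-s})^3\subset H^{1-3s}$. The exponentials are bounded in $H^{1-s}$ and converge in $L^2$, and $s<1-s$. Combining this with~\eqref{eq:drift approx}, we find that
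\[
(b_\delta,e_k)\to(\mathcal N(w),e_k)\quad\text{in }L^1([0,T]),\text{ in probability}.
\]

We can now pass to the limit in each coefficient of \eqref{eq:lattice remainder} and of its time derivative. Thus $w$ solves~\eqref{eq:remainder}, and the coefficients of $\partial_tw_\delta$ converge to those of $\partial_tw$. By \eqref{eq:drift bound} and Fatou's lemma, $\mathcal N(w)\in L^1([0,T];H^{-s})$, so $w$ lies in the uniqueness class. Hence $\Psi+w$ is the stationary solution of~\eqref{eq:wave}, whichever subsequence was chosen.
\end{proof}

\end{document}
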